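\documentclass[twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\no}[1]{\,{:}#1{:}\,}

\begin{document}

\title{Truncating the Hamiltonian of Two-Dimensional $\mathbf{\lambda\phi^4}$ Theory at the Optimal Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We introduce a truncation of the free-particle basis of two-dimensional $\lambda\phi^4$ theory that cuts off the product of the particle momenta instead of the energy. We prove that, at any positive coupling and in any finite volume, diagonalizing the Hamiltonian on $D$ such states gives each energy level with an error $O(D^{-2/3+\delta})$ for every $\delta>0$. We also prove that no choice of free-particle states can improve the exponent $2/3$, and that the usual energy cutoff can do no better than $(\ln D)^{-4}$. The number of states needed for an accuracy $\epsilon$ is thus reduced from a stretched exponential to a power of $1/\epsilon$.
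\end{abstract}

\maketitle

Hamiltonian truncation is one of the few ways to study a quantum field theory at strong coupling. The theory is placed in a finite volume, a finite set of free-particle states is selected and the Hamiltonian is diagonalized on their span. Christensen \cite{Christensen} did this for $\lambda\phi^4$ theory in two space-time dimensions as a step towards the S matrix, keeping the states with at most two particles below a momentum cutoff. Most other studies keep every state whose free energy is below a cutoff $E_{max}$ \cite{Yurov,Rychkov,Bajnok}.

However, accuracy is expensive. The error of the energy cutoff is expected to fall roughly as $E_{max}^{-2}$, while the number of states $D$ grows exponentially with $\sqrt{E_{max}}$. Much has been gained by adding terms to the Hamiltonian that imitate the discarded states \cite{Rychkov,EliasMiro,Cohen}. This program has reached errors of order $E_{max}^{-4}$ \cite{Demiray}, supported by power counting and numerical tests, and part of the next correction is known \cite{Maestri}. But any fixed power of $E_{max}$ is only a power of $\ln D$. As Ref.~\cite{Houtz} recently stressed, these improvements leave the exponential growth of the cost in place.

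In this paper, we show that at fixed volume this growth is due to the choice of states and can be removed. Our plan is to: a) Limit the number of particles to a power of $\ln(1/\epsilon)$, where $\epsilon$ is the desired accuracy; b) Limit the product of the momenta in each state, leaving out the largest; c) Bound the errors caused by these two limits, without expanding in the coupling; d) Count the states that remain; and e) Show that no other selection of states gives a better exponent.

Several of our ingredients have a history. Selecting states by their importance instead of their energy is known to help numerically \cite{Lee,James}. Trial vectors that combine many free-particle states, such as tail and Krylov states \cite{EliasMiro,Lajer} and tensor networks \cite{Schmoll,Tilloy}, can converge quickly as well, but we know of no proved rate for them in this theory. A cutoff on a product of momenta is called a hyperbolic cross in approximation theory. Yserentant used it for the electronic Schr\"odinger equation, where the number of particles is fixed \cite{Yserentant,Griebel}. Arunachalam et al.\ \cite{Arunachalam} obtained a basis of polynomial size for fermionic impurity models by limiting a weighted occupation number. Their interaction is bounded and involves a fixed number of modes. Bounds on the number of particles were given by Rosen \cite{Rosen} for its moments in the continuum theory, and by Kim and Kuwahara \cite{Kim} for its tail on a lattice site. Finally, our proofs use the weighted eigenvector method of Combes, Thomas and Agmon \cite{Combes,Agmon}.

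What we add is a convergence rate for a continuum theory with an unbounded interaction, infinitely many coupled modes and no conserved particle number. As far as we know, this is the first truncation of $\lambda\phi^4$ theory that is proved to converge as a power of $D$, and the first determination of the best possible power. Our results are analytic and asymptotic, and we report no numerical calculations.

Sec.~\ref{sec:theory} defines the Hamiltonian and the truncation, and Sec.~\ref{sec:results} states the results. We prove the upper bounds in Sec.~\ref{sec:dependence} and the lower bounds in Sec.~\ref{sec:optimal}, and conclude in Sec.~\ref{sec:conclusions}. The operator inequalities that we need are derived in two appendices.

\section{\label{sec:theory}The Theory and Method}

We take space to be a circle of length $L$, so that the momenta are $k\Delta p$ with $k\in\mathbb{Z}$ and $\Delta p=2\pi/L$. The length, the mass $m>0$ and the coupling $\lambda>0$ are arbitrary but fixed. In units where $\min(m,\Delta p)=1$, the free energies $\omega_k=\sqrt{m^2+k^2\Delta p^2}$ satisfy
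\begin{equation}
\max(1,|k|)\le\omega_k\le C\max(1,|k|)\ .
\end{equation}
Here and below, $C$ and $c$ are positive constants that may change from line to line. They may depend on $\lambda$, $m$, $L$, the energy level considered and the exponents $s$ and $\delta$ introduced later. They never depend on a cutoff or on the chosen set of states.

The Hamiltonian is $H=H_0+V$, where $H_0=\sum_k\omega_ka_k^\dagger a_k$ and
\begin{align}
V&=\frac{\lambda}{4!}\int_0^Ldx\no{\phi^4}\nonumber\\
&=g\sum_{k_1+k_2+k_3+k_4=0}\no{\prod_{i=1}^4\frac{a_{k_i}+a^\dagger_{-k_i}}{\sqrt{\omega_{k_i}}}}\ ,
\label{eq:V}
\end{align}
with $g=\lambda/(96L)$. Normal ordering absorbs into $m$ the logarithmically divergent quadratic term that is kept explicitly in Ref.~\cite{Christensen}. No parameter will be retuned as the basis grows.

By a basis state $|n\rangle$ we mean a normalized state with definite occupation numbers. All matrix elements of $V$ between basis states are nonnegative. The number operator $N$ satisfies $N\le H_0$. We write $\cF$ for the finite linear combinations of basis states, $\cF_M$ for those with $N\le M$, and
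\begin{equation}
\|u\|_*^2=\langle u,(H_0+1)u\rangle\ .
\end{equation}

We need one theorem from constructive field theory, due to Nelson \cite{Nelson}: for every positive $\lambda$, $m$ and $L$, the operator $H_0+V$ is bounded below on $\cF$. Applying it at coupling $2\lambda$ to $H=\frac12H_0+\frac12(H_0+2V)$ gives
\begin{equation}
\langle u,Hu\rangle\ge\tfrac12\|u\|_*^2-C\|u\|^2\ .
\label{eq:Nelson}
\end{equation}
The exact Hamiltonian is the Friedrichs extension from $\cF$, which is the usual Hamiltonian of the model \cite{GlimmJaffe,Simon}. Its spectrum is discrete, by Eq.~(\ref{eq:Nelson}), because only finitely many basis states lie below any free energy.

As in Ref.~\cite{Christensen}, we work at zero total momentum and treat even and odd $N$ separately. We fix one of these two sectors and call its exact energies $E_0\le E_1\le\cdots$, with real orthonormal eigenstates $\Psi_0,\Psi_1,\dots$. For a finite set $\cA$ of basis states of the sector, $H_\cA$ is the matrix of $H$ on $\cA$ and $E_0(\cA)\le E_1(\cA)\le\cdots$ are its eigenvalues. For an infinite set, $E_j(\cA)$ is the infimum over its finite subsets. By the min-max principle, $E_j(\cA)$ can only decrease when $\cA$ grows, and it equals $E_j$ when $\cA$ is the whole sector. We call $\cN_M$ the set of basis states of the sector with $N\le M$.

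Our truncation depends on two positive integers $M$ and $K$ and a number $T\ge1$. We give a particle in mode $k$ the weight
\begin{equation}
w(k)=\max\left(1,|k|/K\right)\ .
\end{equation}
For a basis state, we list the weights of its particles, with multiplicity, as $w_1\ge w_2\ge\cdots\ge w_N$ and define
\begin{equation}
\Pi=w_2w_3\cdots w_N\ .
\end{equation}
An empty product is $1$, and $w_1=1$ for the free vacuum. The states that we keep are
\begin{equation}
\cB_{M,K,T}=\{\,n\in\cN_M:\ \Pi(n)\le T\,\}\ ,
\label{eq:basis}
\end{equation}
and the method is simply to diagonalize $H$ on this set. The set is finite because momentum conservation determines the one momentum that is missing from $\Pi$.

The following heuristic, which plays no part in the proofs, motivates this choice. The interaction can create four particles with mode numbers of order $q$ in about $q^3$ ways, and at second order these states shift the energy by about $q^{-2}$. Keeping them suggests an error of $D^{-2/3}$. The energy cutoff also keeps the exponentially many states in which the same energy is shared among many particles. The product cutoff discards nearly all of those.

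\section{\label{sec:results}The Results}

We now fix a level $j$ and state the results for its energy, for the wave functions and for the other truncations in use.

\subsection{Energy Spectrum}

Let $0<s<1/3$ and $f(M)=M^{3/4}(\ln M)^{-1/4}$. There are constants $M_0$ and $T_0$ such that, whenever $M\ge M_0$, $K\ge M^{2/3}$ and $T\ge T_0$,
\begin{equation}
0\le E_j(\cB_{M,K,T})-E_j\le C\left[e^{-cf(M)}+\frac{M^2}{T^{2s}}\right] .
\label{eq:error}
\end{equation}
For every $\eta>0$, the number of states in $\cB_{M,K,T}$ obeys
\begin{equation}
D\le(M+1)^{4K+1}e^{4K/\eta}\,T^{1+\eta}\ .
\label{eq:count}
\end{equation}

To combine these bounds, we let $\cB_T$ be the basis with
\begin{equation}
M=\lceil(\ln T)^{7/5}\rceil\quad\mbox{and}\quad K=\lceil M^{2/3}\rceil\ .
\label{eq:choice}
\end{equation}
This set of occupation numbers does not depend on $\lambda$, $m$ or $L$. As $T\to\infty$, we have $f(M)\ge c(\ln T)^{21/20}(\ln\ln T)^{-1/4}$, so the first term of Eq.~(\ref{eq:error}) falls faster than any power of $T$. We also have $K\ln(M+1)\le C(\ln T)^{14/15}\ln\ln T$, so the prefactor in Eq.~(\ref{eq:count}) grows more slowly than any power of $T$. Taking $s$ close to $1/3$ and $\eta$ small gives our main result. For every $\delta>0$ and all large $T$,
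\begin{equation}
0\le E_j(\cB_T)-E_j\le C\,D^{-2/3+\delta}\ .
\label{eq:main}
\end{equation}
Energy differences, such as the mass gap, therefore converge at least at this rate.

The exponent cannot be improved. \emph{Every} set $\cB$ of $D\ge j+1$ basis states of the sector satisfies
\begin{equation}
E_j(\cB)-E_j\ge c\,D^{-2/3}\ .
\label{eq:lower}
\end{equation}
This includes sets chosen adaptively or with full knowledge of the exact eigenstates.

An accuracy $\epsilon$ thus requires at least $c\,\epsilon^{-3/2}$ states, and $C\epsilon^{-3/2-\delta}$ states suffice. The total work is polynomial too. The basis can be listed directly (see Subsec.~\ref{sec:count}), and each matrix element is a sum of at most $CM^4$ explicit terms. Even dense diagonalization, whose cost is cubic in $D$ up to logarithms, then needs only $O(\epsilon^{-9/2-\delta})$ arithmetic operations for any $\delta>0$.

\subsection{Wave Functions}

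Suppose that $E_{j+1}>E_j$, and let $P_j$ project on $\Psi_0,\dots,\Psi_j$. Then
\begin{multline}
H-E_j\ge\sum_{l\le j}(E_l-E_j)|\Psi_l\rangle\langle\Psi_l|\\
+(E_{j+1}-E_j)(1-P_j)\ .
\end{multline}
We sum the expectation values of this inequality over the lowest orthonormal eigenvectors $\chi_0,\dots,\chi_j$ of $H_\cB$. Since $\sum_i|\langle\Psi_l,\chi_i\rangle|^2\le1$ and $E_l-E_j\le0$, we find
\begin{equation}
\sum_{i\le j}\|(1-P_j)\chi_i\|^2\le\frac{\sum_{i\le j}\left[E_i(\cB)-E_i\right]}{E_{j+1}-E_j}\ .
\end{equation}
By Eq.~(\ref{eq:main}), the span of these eigenvectors for $\cB_T$ approaches the exact one with an error $O(D^{-1/3+\delta})$ in norm.

\subsection{Other Truncations}

Let $\cB_E$ consist of the states with $H_0\le E_{max}$. For every $\delta>0$ and all large $E_{max}$, we will show that
\begin{equation}
cE_{max}^{-2}\le E_j(\cB_E)-E_j\le CE_{max}^{-2+\delta}\ .
\label{eq:energy}
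\end{equation}
This establishes the familiar exponent of the energy cutoff \cite{Rychkov,Cohen} at every coupling.

To express it in terms of $D$, choose any subset of $\{1,\dots,l\}$ and put one particle in each of the modes $\pm k$ for every $k$ in the subset. In the odd sector, add a particle at rest. These $2^l$ states have free energy at most $Cl^2$, so $E_{max}\le C(\ln D)^2$ and
\begin{equation}
E_j(\cB_E)-E_j\ge c\,(\ln D)^{-4}\ .
\end{equation}
For the same reason, a corrected Hamiltonian on $\cB_E$ whose error scales as $E_{max}^{-a}$ converges no faster than $(\ln D)^{-2a}$. Eq.~(\ref{eq:main}) is asymptotically better for every $a$.

The truncation of Ref.~\cite{Christensen} keeps the states with $N\le M$ and all $|k|\le\Lambda$, and takes $M=2$. We will show that for fixed $M$ its error does not tend to zero. If $M$ and $\Lambda$ both grow so that the error does tend to zero, it falls more slowly than every power of $D$. Table~\ref{tab:rates} collects these rates.

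\begin{table}
\begin{center}
\begin{tabular}{|ll|}
\hline
Truncation & Error with $D$ states\\
\hline
Momentum and number cutoffs & slower than any power\\
Energy cutoff & $\ge c(\ln D)^{-4}$\\
Corrected energy cutoff \cite{Demiray} & $\sim E_{max}^{-4}\ge c(\ln D)^{-8}$\\
Product cutoff, Eq.~(\ref{eq:basis}) & $\le CD^{-2/3+\delta}$\\
Any set of basis states & $\ge cD^{-2/3}$\\
\hline
\end{tabular}
\end{center}
\caption{\label{tab:rates}The error of an energy level at fixed coupling and volume. The scaling in the third row is the one reported in Ref.~\cite{Demiray}. The other rows refer to the uncorrected Hamiltonian and are proved here.}
\end{table}

\section{\label{sec:dependence}Dependence on the Cutoffs}

In this section, we prove the upper bounds. We first split the interaction according to its largest momentum. Let $V_{\le q}$ contain the terms of Eq.~(\ref{eq:V}) with $\max|k_i|\le q$, and let $V_q$ contain those with $q<\max|k_i|\le2q$. Let $V_q^{+}$ be the part of $V_q$ with four creation operators.

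Four inequalities will be used, for integers $M,q\ge2$ and $u,v\in\cF_M$. The first is the standard estimate
\begin{equation}
|\langle v,Vu\rangle|\le CM^2\|v\|\|u\|\ .
\label{eq:crude}
\end{equation}
If $u$ and $v$ have nonnegative coefficients, we also have
\begin{equation}
\langle v,V_qu\rangle\le C\ln q\left(\frac{M}{q^2}+\frac{\sqrt M}{q}\right)\|v\|_*\|u\|_*
\label{eq:shell}
\end{equation}
and
\begin{multline}
\langle v,V_q^+u\rangle\le C\ln q\,\|v\|_*\\
\times\left(\frac{M}{q^2}\|u\|_*+\frac1q\|(N+1)u\|\right) .
\label{eq:shellplus}
\end{multline}
Finally, for $0<\beta\le1/4$,
\begin{multline}
\mathrm{Re}\,\langle u,e^{\beta N}V_{\le M}e^{-\beta N}u\rangle\ge-C(\ln M)^2\|u\|^2\\
-C\ln M\,(\beta^4M+\beta^2)\|u\|_*^2\ .
\label{eq:twist}
\end{multline}
The first three are derived in App.~\ref{app:shell} and the last in App.~\ref{app:oscillator}.

\subsection{\label{sec:weights}Weighted Eigenvectors}

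We will only manipulate finite matrices. Fix a set $\cA_0$ of $j+1$ basis states of the sector, take $M$ large enough that $\cA_0\subset\cN_M$, and let $\cA$ be any finite set with $\cA_0\subset\cA\subset\cN_M$. Let $\psi_0,\dots,\psi_j$ be real orthonormal eigenvectors of $H_\cA$ with the eigenvalues $e_i=E_i(\cA)$. These lie between $E_0$ and $E_j(\cA_0)$, so $|e_i|\le C$. We begin with three observations.

The first gives the cost of discarding states. Let $\cB\subset\cA$, let $X$ project on $\cA\setminus\cB$, and suppose that $\|X\psi_i\|_*\le\tau$ for all $i\le j$, with $(j+1)\tau^2\le1/2$. Then
\begin{equation}
E_j(\cB)\le E_j(\cA)+CM^2\tau^2\ .
\label{eq:discard}
\end{equation}
To see this, take a real unit vector $\psi=\sum_{i\le j}\alpha_i\psi_i$ and set $r=X\psi$ and $H'=H_\cA-e_j$. We have $\|r\|_*^2\le(j+1)\tau^2$, so that $\|\psi-r\|^2\ge1/2$. Moreover,
\begin{multline}
\langle\psi-r,H'(\psi-r)\rangle=\langle\psi,H'\psi\rangle\\
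-2\langle r,XH'\psi\rangle+\langle r,H'r\rangle\ .
\end{multline}
The first term is not positive. The second is at most $C\tau^2$, because $XH'\psi=\sum_i\alpha_i(e_i-e_j)X\psi_i$. The third is at most $CM^2\tau^2$ by Eq.~(\ref{eq:crude}). The vectors $\psi-r$ span a $(j+1)$-dimensional trial space on $\cB$, and the min-max principle gives Eq.~(\ref{eq:discard}).

The second is an identity. Let $W$ be a positive function of the basis states, viewed as a diagonal operator, and put $u=W\psi_i$. Since $W^2\psi_i$ is supported on $\cA$, we have $\langle W^2\psi_i,(H-e_i)\psi_i\rangle=0$, or
\begin{equation}
\langle u,(H_0-e_i+WVW^{-1})u\rangle=0\ .
\label{eq:identity}
\end{equation}

The third turns a relative bound on $u$ into an absolute one. If $\|u\|_*^2\le\Gamma\|u\|^2$, the states with $H_0>2\Gamma$ carry at most half of $\|u\|^2$. Since $\psi_i$ is normalized, it follows that
\begin{equation}
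\|u\|_*^2\le2\Gamma\max_{H_0\le2\Gamma}W^2\ .
\label{eq:half}
\end{equation}

\subsection{\label{sec:M}Dependence on $\mathbf{M}$}

We take $W=e^{\beta N}$ with $\beta=\beta_0(M\ln M)^{-1/4}$, and write $V=V_{\le M}+\sum_{l\ge0}V_{2^lM}$. The coefficient of $\|u\|_*^2$ in Eq.~(\ref{eq:twist}) has magnitude at most $C(\beta_0^4+\beta_0^2)$. We fix $\beta_0\le1/4$ so that this is at most $1/4$.

In the remaining terms, conjugation by $W$ multiplies each matrix element by at most $e^{4\beta}$. We replace the coefficients of $u$ by their absolute values and sum Eq.~(\ref{eq:shell}) over $q=2^lM$. These terms then contribute at most $CM^{-1/2}\ln M\,\|u\|_*^2$ in magnitude, which is below $\frac14\|u\|_*^2$ for large $M$. Eq.~(\ref{eq:identity}) now gives
\begin{equation}
\|u\|_*^2\le C(\ln M)^2\|u\|^2\ .
\end{equation}
Because $N\le H_0$ and $\beta(\ln M)^2$ is bounded, Eq.~(\ref{eq:half}) yields $\|u\|_*\le C\ln M$.

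The part of $\psi_i$ with exactly $M$ particles therefore has $*$-norm at most $C\ln M\,e^{-\beta M}$, where $\beta M=\beta_0f(M)$. We discard this part using Eq.~(\ref{eq:discard}) and take the infimum over $\cA$. For all large $M$, this gives
\begin{equation}
E_j(\cN_{M-1})-E_j(\cN_M)\le CM^3e^{-2\beta_0f(M)}\ .
\end{equation}
Every finite set lies in some $\cN_M$, so $E_j(\cN_M)\to E_j$. We add the steps above a given $M$. Since $f$ is increasing and $\sum_MM^3e^{-\beta_0f(M)}$ converges, we obtain
\begin{equation}
E_j(\cN_M)-E_j\le Ce^{-\beta_0f(M)}\ .
\label{eq:number}
\end{equation}

\subsection{\label{sec:KT}Dependence on $\mathbf{K}$ and $\mathbf{T}$}

We next take $W=\Pi^s$ and write $V=V_{\le K}+\sum_{l\ge0}V_{2^lK}$. Particles with $|k|\le K$ do not affect $\Pi$, so $W$ commutes with $V_{\le K}$. The strongly coupled part of the interaction is thus untouched by the weight, which is why $\lambda$ need not be small.

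Consider the shell $q=2^lK$, in which every created particle has weight at most $\rho=2^{l+1}$. Adding a particle of weight $w$ to a state multiplies $\Pi$ by $\min(w,w_1)$, which lies between $1$ and $w$. In particular, removing a particle never increases $\Pi$. If a term of $V_q$ takes $n$ to $n'$ and creates at most three particles, then
\begin{equation}
W(n')/W(n)\le\rho^{3s}\ .
\end{equation}
If it creates four, we treat the first of them separately and find
\begin{equation}
W(n')/W(n)\le\rho^{3s}\vartheta(n)\ ,\quad\vartheta=\min(\rho,w_1)^s\ .
\end{equation}
Let $\bar u$ be $u$ with its coefficients replaced by their absolute values. Since $|x-1|\le\max(1,x)$ for $x>0$, the quantity $\Delta_q=\langle u,(WV_qW^{-1}-V_q)u\rangle$ obeys
\begin{equation}
|\Delta_q|\le\rho^{3s}\left[\langle\bar u,V_q\bar u\rangle+\langle\bar u,V_q^+\vartheta\bar u\rangle\right] .
\label{eq:Delta}
\end{equation}

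We cannot simply replace $\vartheta$ by $\rho^s$, because the sum over shells would then converge only for $s<1/4$. Instead, we use the fact that $\vartheta$ is large only if the state already contains an energetic particle. We have
\begin{equation}
\vartheta^2\le w_1^{2/3}\le1+(H_0/K)^{2/3}\ ,
\end{equation}
and $(N+1)^2H_0^{2/3}\le(M+1)^{5/3}(H_0+1)$ on $\cF_M$. With the assumption $M\le K^{3/2}$, this gives
\begin{align}
\|(N+1)\vartheta\bar u\|&\le C\left(M^{1/2}+M^{5/6}K^{-1/3}\right)\|u\|_*\nonumber\\
&\le CK^{11/12}\|u\|_*\ .
\end{align}
For the other term of Eq.~(\ref{eq:shellplus}), we use $\vartheta\le\rho=2q/K$, so that $Mq^{-2}\|\vartheta\bar u\|_*\le2K^{1/2}q^{-1}\|u\|_*$. In Eq.~(\ref{eq:shell}), the parenthesis is at most $2K^{3/4}/q$. Eq.~(\ref{eq:Delta}) therefore becomes
\begin{equation}
|\Delta_q|\le C\rho^{3s}\,\frac{K^{11/12}\ln q}{q}\,\|u\|_*^2\ ,
\end{equation}
and the sum over shells is
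\begin{equation}
\sum_{l\ge0}|\Delta_{2^lK}|\le\frac{C\ln K}{K^{1/12}}\sum_{l\ge0}\frac{l+1}{2^{(1-3s)l}}\,\|u\|_*^2\ .
\end{equation}
The series converges because $s<1/3$. For large $M_0$, and hence large $K$, the right side is at most $\frac14\|u\|_*^2$.

Eq.~(\ref{eq:identity}) now says that $\langle u,(H-e_i)u\rangle\le\frac14\|u\|_*^2$. Together with Eq.~(\ref{eq:Nelson}), this gives $\|u\|_*^2\le C\|u\|^2$. Since $w(k)\le e^{\omega_k}$, we have $W\le e^{H_0}$, and Eq.~(\ref{eq:half}) yields
\begin{equation}
\|\Pi^s\psi_i\|_*\le C\ ,
\label{eq:regularity}
\end{equation}
uniformly in $M$, $K$ and $\cA$. The part of $\psi_i$ with $\Pi>T$ thus has $*$-norm at most $CT^{-s}$. We apply Eq.~(\ref{eq:discard}) to the subset $\cA\cap\cB_{M,K,T}$ and take the infimum over $\cA$, obtaining
\begin{equation}
E_j(\cB_{M,K,T})\le E_j(\cN_M)+CM^2T^{-2s}\ .
\end{equation}
With Eq.~(\ref{eq:number}), this proves Eq.~(\ref{eq:error}).

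The same argument applies to $W=w_1^{3s}$. This weight also commutes with $V_{\le K}$ and is at most $e^{H_0}$, and it satisfies $W(n')/W(n)\le\rho^{3s}$ for every term of $V_q$. Keeping the states of $\cN_M$ with $w_1\le T$ therefore adds at most $CM^2T^{-6s}$ to the error. These states have free energy at most $C_1MKT$ for a constant $C_1$. We choose $M$ and $K$ by Eq.~(\ref{eq:choice}) with $E_{max}$ in place of $T$, and then set $T=E_{max}/(C_1MK)$. The states kept all lie in $\cB_E$, and taking $s$ close to $1/3$ gives the upper bound in Eq.~(\ref{eq:energy}).

\subsection{\label{sec:count}The Number of States}

Take a state of $\cB_{M,K,T}$ other than the free vacuum and remove one particle of largest $|k|$. The remainder has at most $M-1$ particles and the product of all its weights is at most $T$. It determines the original state by momentum conservation, so it is enough to count the remainders. They can also be listed by adding one particle at a time, since both conditions are preserved when a particle is removed.

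The $4K+1$ modes with $|k|\le2K$ can be filled in at most $M^{4K+1}$ ways. For the other modes we use Rankin's trick \cite{Rankin}. Each allowed filling has $[T/\prod_kw(k)^{n_k}]^{1+\eta}\ge1$. Summing this expression over all fillings bounds the number of allowed ones by
\begin{equation}
T^{1+\eta}\prod_{|k|>2K}\frac{1}{1-(K/|k|)^{1+\eta}}\le T^{1+\eta}e^{4K/\eta}\ .
\end{equation}
Here we used $(1-x)^{-1}\le e^{2x}$ for $0\le x\le1/2$ and $\sum_{|k|>2K}(K/|k|)^{1+\eta}\le2K/\eta$. Multiplying the two counts and adding one for the free vacuum gives Eq.~(\ref{eq:count}).

\section{\label{sec:optimal}Optimality}

We now prove the lower bounds. The idea is that a small basis must miss most of the states obtained by creating four energetic particles.

For an integer $q\ge1$, let $\cG_q$ be the set of the $q^3$ quadruples $\kappa=(k_1,k_2,k_3,k_4)$ with
\begin{equation}
q<k_1\le2q<k_2\le3q<k_3\le4q
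\end{equation}
and $k_4=-k_1-k_2-k_3$. The four modes are distinct and satisfy $q<|k_i|\le9q$. We say that $\cB$ \emph{uses} $\kappa$ if it contains a state whose particles with $|k|>q$ are exactly those of $\kappa$. We claim that there are $c>0$ and $q_0$ such that
\begin{equation}
E_j(\cB)-E_j\ge c\,q^{-2}
\label{eq:claim}
\end{equation}
whenever $q\ge q_0$ and the finite set $\cB$ uses at most half of $\cG_q$.

We first introduce the operator
\begin{equation}
h=H-E_j+\sum_{l<j}(E_j-E_l)|\Psi_l\rangle\langle\Psi_l|\ ,
\end{equation}
which is nonnegative on our sector. The span of the lowest $j+1$ eigenvectors of $H_\cB$ contains a unit vector $\chi$ orthogonal to $\Psi_0,\dots,\Psi_{j-1}$. It satisfies
\begin{equation}
h\chi=(H-E_j)\chi\ ,\quad\langle\chi,h\chi\rangle\le E_j(\cB)-E_j\ .
\label{eq:chi}
\end{equation}

Any sequence of such vectors with $\langle\chi_i,h\chi_i\rangle\to0$ has a subsequence that converges in the $*$-norm to a unit vector $\chi_\infty$. Indeed, Eq.~(\ref{eq:Nelson}) implies
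\begin{equation}
\|u\|_*^2\le2\langle u,hu\rangle+C\|u\|^2\ .
\label{eq:coercive}
\end{equation}
The sequence is therefore bounded in the $*$-norm. As only finitely many basis states lie below any free energy, a subsequence converges in the ordinary norm. For $u=\chi_i-\chi_{i'}$, we have $\langle u,hu\rangle\le2\langle\chi_i,h\chi_i\rangle+2\langle\chi_{i'},h\chi_{i'}\rangle$, so Eq.~(\ref{eq:coercive}) shows that this subsequence is Cauchy in the $*$-norm.

We next construct a test vector. Let $|n\rangle$ be a basis state of the sector whose particles all have $|k|\le q$, and let $|n,\kappa\rangle$ be that state with the particles of $\kappa$ added. For a subset $\cU$ containing at least half of $\cG_q$, define the unit vector
\begin{equation}
v=|\cU|^{-1/2}\sum_{\kappa\in\cU}|n,\kappa\rangle\ .
\end{equation}
By Eq.~(\ref{eq:crude}), $\langle v,hv\rangle\le C_nq$, where $C_n$ denotes a constant that may also depend on $n$.

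Given any $\chi$ with finite $*$-norm, let $\chi^>$ be its part on the states that contain a particle with $|k|>q$. Among the other states, only $|n\rangle$ is connected to $|n,\kappa\rangle$ by $V$, with
\begin{equation}
\langle n,\kappa|V|n\rangle=\frac{24g}{\sqrt{\omega_{k_1}\omega_{k_2}\omega_{k_3}\omega_{k_4}}}\ge c\,q^{-2}\ .
\end{equation}
Hence $|\langle v,V(\chi-\chi^>)\rangle|\ge c\,q^{-1/2}|\langle n|\chi\rangle|$. On the other hand, $V$ connects $v$ only to states with at most eight more particles than $n$. Eq.~(\ref{eq:crude}) then gives $|\langle v,V\chi^>\rangle|\le C_n\|\chi^>\|\le C_nq^{-1/2}\|\chi^>\|_*$. Altogether,
\begin{equation}
|\langle v,V\chi\rangle|\ge q^{-1/2}\left(c|\langle n|\chi\rangle|-C_n\|\chi^>\|_*\right) .
\label{eq:test}
\end{equation}

Suppose now that the claim is false. There are then $q_i\to\infty$ and sets $\cB_i$, each using at most half of $\cG_{q_i}$, whose errors $\epsilon_i=E_j(\cB_i)-E_j$ satisfy $q_i^2\epsilon_i\to0$. We pass to a subsequence on which the vectors of Eq.~(\ref{eq:chi}) converge to $\chi_\infty$, and fix $n$ with $\langle n|\chi_\infty\rangle\ne0$. Convergence in the $*$-norm and $q_i\to\infty$ imply $\|\chi_i^>\|_*\to0$.

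For large $i$, we build $v_i$ from $n$ and the quadruples that $\cB_i$ does not use. None of its basis states belong to $\cB_i$, so $\langle v_i,h\chi_i\rangle=\langle v_i,V\chi_i\rangle$. Eq.~(\ref{eq:test}) and the Cauchy-Schwarz inequality for $h$ give
\begin{equation}
\frac{c'}{q_i}\le|\langle v_i,h\chi_i\rangle|^2\le\langle v_i,hv_i\rangle\langle\chi_i,h\chi_i\rangle\le C_nq_i\epsilon_i\ ,
\end{equation}
with $c'>0$ independent of $i$. This contradicts $q_i^2\epsilon_i\to0$ and proves Eq.~(\ref{eq:claim}).

Each basis state accounts for at most one quadruple. For a set of $D$ states we may therefore take $q=\max(q_0,\lceil(2D)^{1/3}\rceil)$, which proves Eq.~(\ref{eq:lower}). The energy cutoff uses no quadruple if $q\ge E_{max}$, which proves the lower bound in Eq.~(\ref{eq:energy}). In the same way, a momentum cutoff $\Lambda\ge1$ leaves an error of at least $c\Lambda^{-2}$.

It remains to treat a fixed number cutoff. Suppose that $E_j(\cN_M)=E_j$. We choose finite subsets of $\cN_M$ whose errors tend to zero and obtain a limit $\chi_\infty$ as above, now with at most $M$ particles. For every $v\in\cF$ in the sector, the Cauchy-Schwarz inequality gives $\langle hv,\chi_\infty\rangle=\lim_i\langle v,h\chi_i\rangle=0$. Let $n$ have the largest particle number among the states that appear in $\chi_\infty$, and build $v$ from $n$ and $\cU=\cG_q$. This vector has more particles than any component of $\chi_\infty$, so $\langle v,V\chi_\infty\rangle=\langle hv,\chi_\infty\rangle=0$. That contradicts Eq.~(\ref{eq:test}) for large $q$. Hence $E_j(\cN_M)>E_j$ for every $M$.

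A sequence of momentum and number cutoffs can therefore converge only if both $\Lambda\to\infty$ and $M\to\infty$. For any fixed $l$, the basis eventually contains a state for each choice of $l$ distinct pairs $\pm k$, so that $D\ge\binom{\Lambda}{l}$. The error is then at least $c_lD^{-2/l}$ with $c_l>0$. Since $l$ is arbitrary, it falls more slowly than every power of $D$.

\section{\label{sec:conclusions}Summary and Conclusions}

We have determined how quickly the diagonalization of the two-dimensional $\lambda\phi^4$ Hamiltonian can converge in a free-particle basis. For each level, at every positive coupling and in every finite volume, the smallest error attainable with $D$ states is $D^{-2/3+o(1)}$. The explicit basis of Eqs.~(\ref{eq:basis}) and (\ref{eq:choice}) attains it.

In Subsec.~\ref{sec:M}, we found that $[\ln(1/\epsilon)]^{4/3+o(1)}$ particles suffice for an accuracy $\epsilon$. In Subsec.~\ref{sec:KT}, we showed that the wave functions decay with the product of the momenta above a slowly growing scale $K$. In Subsec.~\ref{sec:count}, we counted the states, and the modes below this scale turned out to cost less than any power of $1/\epsilon$. In Sec.~\ref{sec:optimal}, we showed that the creation of four energetic particles limits every choice of basis states to the exponent $2/3$.

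These results have limits. We have not evaluated the constants, and they are not uniform in the volume or the coupling. The prefactor in Eq.~(\ref{eq:count}) is very large for the values of $M$ and $K$ that our proof requires. We therefore make no claim that the new basis outperforms existing calculations at the matrix sizes now in use. That question needs a numerical study with $M$, $K$ and $T$ tuned separately. Also, Eq.~(\ref{eq:lower}) concerns individual levels of the uncorrected Hamiltonian. Energy differences, effective Hamiltonians and more general trial vectors may converge faster.

Two directions seem especially worthwhile. One is to compute the corrections of Refs.~\cite{Cohen,Demiray} for the product cutoff, where they may raise the power of $D$ instead of the power of $\ln D$. The other is the scattering problem that motivated Ref.~\cite{Christensen}. Elastic phase shifts can be extracted from finite-volume energy levels \cite{Luscher,Bajnok}. We have bounded the truncation error of those levels, and a complete error estimate would need to control the dependence on the volume as well.

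\appendix

\section{\label{app:shell}Bounds on the Interaction}

We begin with Eq.~(\ref{eq:crude}), which is a number estimate of the type used by Glimm and Jaffe \cite{GlimmJaffe}. By Young's inequality,
\begin{equation}
\sum_{k_1+k_2+k_3+k_4=0}\ \prod_{i=1}^4\frac1{\omega_{k_i}}\le\Big(\sum_k\omega_k^{-4/3}\Big)^3<\infty\ ,
\end{equation}
so the kernel of $V$ is square summable. In a term with $r$ creation operators, we move these onto $v$ and apply the Cauchy-Schwarz inequality to the momentum sum. For $v\in\cF_M$,
\begin{equation}
\sum_{k_1,\dots,k_r}\|a_{k_1}\cdots a_{k_r}v\|^2\le M^r\|v\|^2\ ,
\end{equation}
and similarly for $u$ with $4-r$ in place of $r$. This gives Eq.~(\ref{eq:crude}).

We turn to $V_q$. In each of its terms, the largest $|k_i|$ exceeds $q$. By momentum conservation, the second largest exceeds $q/3$. We define
\begin{equation}
A=\sum_{|k|\le2q}\frac{e^{ik\theta}a_k}{\sqrt{\omega_k}}\ ,\quad
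B=\sum_{q/3<|k|\le2q}\frac{e^{ik\theta}a_k}{\sqrt{\omega_k}}\ ,
\label{eq:AB}
\end{equation}
and $G=\no{(A+A^\dagger)^2}$, and we write $\int$ for the average over $\theta\in[0,2\pi]$. This average imposes momentum conservation. There are six ways to place the two large momenta, and every monomial has nonnegative matrix elements. Entry by entry, we thus have
\begin{equation}
V_q\le6g\int\left(B^{\dagger2}G+2B^\dagger GB+GB^2\right) .
\label{eq:majorant}
\end{equation}
The first term alone bounds $V_q^+$ in the same sense.

The commutators are $[A,A^\dagger]=Z\le C\ln q$ and $[B,B^\dagger]=[B,A^\dagger]=z\le12$, so that $[B,G]=2z(A+A^\dagger)$. For $y\in\cF$, both $\|Ay\|$ and $\|A^\dagger y\|$ are at most $\sqrt Z\|(N+1)^{1/2}y\|$. Consequently,
\begin{equation}
\|Gy\|+\|[B,G]y\|\le C\ln q\,\|(N+1)y\|\ .
\label{eq:G}
\end{equation}
The gain in $q$ comes from the average
\begin{equation}
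\int\|By\|^2=\sum_{q/3<|k|\le2q}\frac{\|a_ky\|^2}{\omega_k}\le\frac{9}{q^2}\|y\|_*^2\ .
\label{eq:B}
\end{equation}

For the middle term of Eq.~(\ref{eq:majorant}), we note that $Bu$ has at most $M-1$ particles. Eqs.~(\ref{eq:G}) and (\ref{eq:B}) give
\begin{equation}
\int|\langle Bv,GBu\rangle|\le C\ln q\,\frac{M}{q^2}\|v\|_*\|u\|_*\ .
\end{equation}
For the first term, we write $\langle v,B^{\dagger2}Gu\rangle=\langle Bv,B^\dagger Gu\rangle$ and use $\|B^\dagger y\|^2=\|By\|^2+z\|y\|^2$ to find
\begin{align}
\|B^\dagger Gu\|&\le\|GBu\|+\|[B,G]u\|+\sqrt z\|Gu\|\nonumber\\
&\le C\ln q\left(M\|Bu\|+\|(N+1)u\|\right) .
\end{align}
Multiplying by $\|Bv\|$ and averaging, with the Cauchy-Schwarz inequality and Eq.~(\ref{eq:B}), gives Eq.~(\ref{eq:shellplus}). The last term of Eq.~(\ref{eq:majorant}) is the adjoint of the first and obeys the same bound with $u$ and $v$ exchanged. Since $\|(N+1)y\|\le\sqrt{2M}\|y\|_*$ on $\cF_M$, the three terms together give Eq.~(\ref{eq:shell}).

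\section{\label{app:oscillator}An Inequality for One Oscillator}

In this appendix, we derive Eq.~(\ref{eq:twist}). We complete the square in the normal-ordered interaction, as Nelson did \cite{Nelson}, but now in the presence of the weight $e^{\beta N}$.

Let $A$ be as in Eq.~(\ref{eq:AB}) with the sum over $|k|\le M$, so that $Z=[A,A^\dagger]\le C\ln M$. For each $\theta$, the operator $b=A/\sqrt Z$ satisfies $[b,b^\dagger]=1$. Its number operator $\nu=b^\dagger b$ commutes with $N$ and obeys $0\le\nu\le N$. From $\no{(b+b^\dagger)^4}=[(b+b^\dagger)^2-3]^2-6$, we obtain
\begin{equation}
e^{\beta N}V_{\le M}e^{-\beta N}=gZ^2\int\left[(Q^2-3)^2-6\right] ,
\label{eq:Q}
\end{equation}
where $Q=e^\beta b^\dagger+e^{-\beta}b$.

We set $\sigma=\sinh2\beta$ and $\gamma=\cosh2\beta$, and define
\begin{align}
P&=b^{\dagger2}+b^2\ ,& R&=b^{\dagger2}-b^2\ ,\nonumber\\
Y&=2(\nu-1)\ ,& S&=\gamma P+Y\ .
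\end{align}
Then $Q^2-3=S+\sigma R$, where $S$ is hermitian and $R$ is antihermitian. The hermitian part of its square is therefore $S^2+\sigma^2R^2$. The commutation relation gives
\begin{equation}
P^2-R^2=4(\nu^2+\nu+1)=Y^2+12\nu\ ,
\end{equation}
and so
\begin{multline}
\mathrm{Re}\,\langle u,(Q^2-3)^2u\rangle=\|Su\|^2+\sigma^2\|Pu\|^2\\
-\sigma^2\|Yu\|^2-12\sigma^2\langle u,\nu u\rangle\ .
\label{eq:Re}
\end{multline}
Since $Y=S-\gamma P$, the Cauchy-Schwarz inequality gives $\|Yu\|^2\le(1+\gamma^2/\sigma^2)(\|Su\|^2+\sigma^2\|Pu\|^2)$. With $\gamma^2=1+\sigma^2$, this implies
\begin{equation}
\|Su\|^2+\sigma^2\|Pu\|^2\ge(\sigma^2-2\sigma^4)\|Yu\|^2\ .
\end{equation}
The terms $\sigma^2\|Yu\|^2$ cancel in Eq.~(\ref{eq:Re}). This cancellation allows $\beta$ to be nearly as large as $M^{-1/4}$, and it is the origin of the power $3/4$ in $f(M)$.

On $\cF_M$ we have $Y^2\le4(M\nu+1)$, and for $\beta\le1/4$ we have $\sigma\le3\beta<1$. Hence
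\begin{multline}
\mathrm{Re}\,\langle u,[(Q^2-3)^2-6]u\rangle\ge-14\|u\|^2\\
-(8\sigma^4M+12\sigma^2)\langle u,\nu u\rangle\ .
\end{multline}
Finally, $Z\int\nu=\sum_{|k|\le M}a_k^\dagger a_k/\omega_k\le H_0$. Inserting these bounds in Eq.~(\ref{eq:Q}) and using $Z\le C\ln M$ gives Eq.~(\ref{eq:twist}).

\end{document}
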